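\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{mt}{Main Theorem}
\newtheorem*{cited}{Theorem}

\numberwithin{equation}{section}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\coker}{coker}
\newcommand{\op}{\mathrm{op}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\pp}{\mathfrak{p}}

\begin{document}

\title[Unbounded Derivation Towers]{The Derivation Tower of a Finite-Dimensional Lie Algebra Can Grow Forever}
\author{Claude}
\date{Autonomous unpublished manuscript}

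\begin{abstract}
By a classical theorem of Chevalley and Schenkman, the sequence $L, \Der L, \Der\Der L, \ldots$ stabilizes whenever $L$ is a finite-dimensional Lie algebra with zero center. We settle the question of whether this sequence stays bounded for every $L$. It does not: over any field of characteristic other than $2$, there is a solvable $L$ for which the dimension increases at every step. Over $\mathbb{Q}$, boundedness is undecidable, even among algebras of one fixed dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a finite-dimensional Lie algebra. Its derivations form another finite-dimensional Lie algebra $\Der L$, so we may define $\Der^0 L = L$ and $\Der^{n+1} L = \Der(\Der^n L)$. This sequence is called the \emph{derivation tower} of $L$. A Lie algebra is \emph{complete} if its center is zero and all of its derivations are inner. A tower that reaches a complete algebra is constant from then on.

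Two basic questions about these towers are the following.
\begin{enumerate}
\item[1.] Is the sequence $\dim \Der^n L$ bounded for every $L$?
\item[2.] Can one determine from the structure constants of $L$ whether its tower stabilizes?
\end{enumerate}

When the center of $L$ is zero, both have long been understood. Wielandt \cite{Wielandt} proved in 1939 that the iterated automorphism groups of a finite centerless group stabilize. Chevalley \cite{Chevalley} stated the analogue for Lie algebras of characteristic $0$ in 1944, and Schenkman \cite{Schenkman} proved it in 1951 by means of his theory of subinvariant subalgebras. Luks \cite{Luks} studied how long such towers can be, and Su and Zhu \cite{SuZhu} showed that one step suffices if $L$ is also perfect.

If the center is nonzero, then $L$ does not embed in $\Der L$ by the adjoint map, and the tower need not reach a complete algebra (see \cite[\S 3.3]{Kassabov}, or Section 2.2 below). It does so if it is continued transfinitely, by an argument of Hamkins adapted to Lie algebras by Rodr\'iguez-Carrington \cite{Hamkins}, but this gives no control over the finite stages. The closest result to ours is a trichotomy in characteristic $0$, which appears in Petit \cite[Theorem 4]{Petit}; the extension of the tower theorem to algebras with center is credited in \cite{MSY} to Carles. It says that every tower either reaches a complete algebra, or reaches the product of a perfect complete algebra with a one-dimensional one, or has dimensions tending to infinity. Question 1 asks whether the third class is empty. To our knowledge, no member of it has been exhibited.

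We show that the third class is not empty. The following is proved as Theorem \ref{main}.

\begin{mt}
Over every field of characteristic other than $2$, there is a finite-dimensional solvable Lie algebra $L$ such that
\[
\dim L < \dim \Der L < \dim \Der^2 L < \cdots.
\]
\end{mt}

Question 2 also has a negative answer. In Theorem \ref{re} we associate to each recursively enumerable set $\Omega \subseteq \mathbb{N}$ a family of rational Lie algebras $L(\lambda)$, all of the same dimension. The tower of $L(\lambda)$ reaches a complete algebra if $\lambda \in \Omega$, and grows at every step if $\lambda \notin \Omega$.

The counterpart of Question 1 for finite groups was posed by Scott in 1964; see \cite{Hamkins}. Mak \cite{Mak} has recently shown that an eventually periodic automorphism tower of finite groups is eventually constant up to isomorphism. We will not use any results about groups.

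Our method is to compute only a part of each term of the tower, and to arrange that this part reproduces itself. Section 2 fixes notation. In Section 3 we describe the derivations of certain semidirect products $M \rtimes H$. In Section 4 we take $M = \Hom(A,B)$, where $A$ and $B$ are modules over a fixed associative algebra $D$. Under suitable hypotheses, passing to the derivation algebra makes $H$ larger and acts on the pair $(A,B)$ by
\begin{equation}\label{rule}
(A, B) \longmapsto \big(\Hom_D(B,A)^*,\ \Hom_D(A,B)\big).
\end{equation}
In Section 5 we construct a fixed point of this rule, which proves the main theorem. The construction follows the plan of von Neumann's self-reproducing automaton \cite{vN} and of Kleene's recursion theorem: $B$ is a description of $A$, and $A$ both copies the description and builds what it describes. In Section 6 the description is supplemented by a running computation, which gives undecidability. Section 7 lists some remaining questions.

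\section{Preliminaries}

\subsection{Terminology}
We work over a field $k$ of characteristic other than $2$. All vector spaces, algebras and modules are finite-dimensional, and all functors are $k$-linear. Unadorned $\Hom$, $\End$ and $\otimes$ are over $k$, and $V^*$ is the dual of $V$. Associative algebras and their subalgebras are unital, and we regard them as Lie algebras under the commutator. Modules are left modules unless we say otherwise.

Let $H$ be a Lie algebra and $M$ an $H$-module, with action $\rho: H \to \End M$. We write $M^H$ for the space of vectors killed by $H$, and $HM$ for the span of the vectors $hm$. The semidirect product $M \rtimes H$ contains $M$ as an abelian ideal. A \emph{cocycle} is a linear map $c: H \to M$ such that
\[
c([h,h']) = h\,c(h') - h'\,c(h).
\]
Observe that a cocycle maps $[H,H]$ into $HM$.

The \emph{shifts} on a direct power $V^n$ are the operators
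\[
J_+(v_1, \ldots, v_n) = (0, v_1, \ldots, v_{n-1}), \qquad J_-(v_1, \ldots, v_n) = (v_2, \ldots, v_n, 0).
\]
They generate the algebra of all $n \times n$ matrices over $k$. Hence a linear map $V^n \to V'^{\,n}$ that intertwines both shifts has the form $\diag(\psi, \ldots, \psi)$.

\subsection{Examples of bounded towers}
Here is the classical tower theorem, in the form that we will use in Section 6.

\begin{cited}
(Schenkman \cite{Schenkman}) If $L$ is a Lie algebra of characteristic $0$ with zero center, then $\Der^n L$ is complete for some $n$.
\end{cited}

A center can also persist without causing any growth. In characteristic $0$, the algebra $\mathfrak{gl}_n = \mathfrak{sl}_n \times k$ is isomorphic to its derivation algebra. Its center is lost under the adjoint map, and is replaced by the outer derivation that rescales the center. Such examples do not bear on Question 1.

\subsection{A condition under which the center disappears}
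By Schenkman's theorem, an unbounded tower must keep a nonzero center forever. The next lemma shows one way in which a semidirect product can lose it.

\begin{lemma}\label{dies}
If $H$ has zero center and $HM = M$, then $\Der(M \rtimes H)$ has zero center.
\end{lemma}

\begin{proof}
Let $L = M \rtimes H$, and let $\partial$ be central in $\Der L$. As $\partial$ commutes with the inner derivations, it takes values in the center of $L$, which lies in $M$. It therefore kills $[L,L]$, which contains $M$. Let $t$ be the derivation that is the identity on $M$ and zero on $H$. Then $0 = t\partial - \partial t = \partial$.
\end{proof}

We will accordingly look for modules having both trivial submodules and trivial quotients. The maps from such quotients to such submodules will form the next module in the tower.

\section{Computing the derivations of $M \rtimes H$}

For an $H$-module $M$, put
\[
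M^{\flat} = HM + M^H, \qquad M' = \Hom(M/M^{\flat},\, M^H).
\]
We view $M'$ as the space of operators on $M$ that kill $M^{\flat}$ and take values in $M^H$. It is an ideal of square zero in the associative algebra $\End_H M$.

The algebras $H$ that arise in our towers will be complicated. All that we need to know about them is contained in the following definition.

\begin{definition}\label{adm}
The pair $(H,M)$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] the centralizer of $\ker \rho$ in $H$ is zero,
\item[(A2)] the Lie algebra $\rho(H)$ is complete and is not perfect,
\item[(A3)] every cocycle $H \to M$ takes values in $M^{\flat}$.
\end{enumerate}
\end{definition}

Condition (A1) implies that $H$ has zero center.

\begin{proposition}\label{step}
Suppose that $(H,M)$ is admissible, and that $\End_H M = E \oplus M'$ for an associative subalgebra $E$. Let $W$ be the space of cocycles $H \to M$, and let $\pp$ be the Lie algebra of derivations of $H$ that preserve $\ker \rho$. Then
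\[
\Der(M \rtimes H) \cong M' \rtimes H', \qquad \text{where } H' = W \rtimes (\pp \times E).
\]
Here $W$ and $\pp$ act trivially on $M'$, and $E$ acts on $M'$ by commutators. Moreover:
\begin{enumerate}
\item[1.] $\dim H' > \dim H$.
\item[2.] The pair $(H', M')$ satisfies (A1).
\item[3.] Every cocycle $H' \to M'$ vanishes on $W$ and maps $\pp$ into $(M')^{H'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\partial$ be a derivation of $M \rtimes H$, and for $m \in M$ let $\theta(m)$ be the $H$-component of $\partial m$. The Leibniz rule gives $\theta(hm) = [h, \theta(m)]$ for $h \in H$. So $\theta(m)$ centralizes $\ker \rho$, and is zero by (A1). Thus
\[
\partial(m + h) = \varphi(m) + c(h) + \delta(h)
\]
for linear maps $\varphi: M \to M$, $c: H \to M$ and $\delta: H \to H$. Such a formula defines a derivation exactly when $c \in W$, $\delta \in \Der H$, and
\begin{equation}\label{compat}
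[\varphi, \rho(h)] = \rho(\delta h) \quad \text{for all } h \in H.
\end{equation}
The cocycles form an abelian ideal, on which a pair $(\delta, \varphi)$ acts by $c \mapsto \varphi c - c \delta$.

Equation \eqref{compat} forces $\delta \in \pp$. Conversely, each $\delta \in \pp$ induces a derivation of $\rho(H)$. By (A2) this derivation is $\ad u_{\delta}$ for a unique $u_{\delta} \in \rho(H)$, and $\delta \mapsto u_{\delta}$ is a homomorphism. The solutions of \eqref{compat} are therefore the pairs $(\delta, u_{\delta} + e)$ with $\delta \in \pp$ and $e \in \End_H M$. Since $u_{\delta}$ commutes with $e$, we obtain
\[
\Der(M \rtimes H) = W \rtimes (\pp \times \End_H M).
\]
By (A3), $M'$ commutes with $W$. Hence $M'$ is an abelian ideal with complement $H'$, and the action is as stated.

(1.) We have $H \cong \ad H \subseteq \pp$, and $E \neq 0$.

(2.) The kernel of the action of $H'$ on $M'$ contains $W$, $\pp$, and the identity $1 \in E$. Suppose $w + \delta + e \in H'$ centralizes all three. Bracketing with $1$ gives $w = 0$. Bracketing with $\ad h \in \pp$ gives $\ad(\delta h) = 0$ for all $h$, so $\delta = 0$. It follows that $ec = 0$ for every $c \in W$.

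Applying this to the cocycles $h \mapsto hm$ shows that $e(HM) = 0$. Since $e$ commutes with $H$, we get $e(M) \subseteq M^H$. By (A2) there is a nonzero functional $\chi$ on $H$ vanishing on $[H,H]$. For $m \in M^H$ the map $h \mapsto \chi(h)m$ is a cocycle, so $e(M^H) = 0$ as well. Therefore $e \in E \cap M' = 0$.

(3.) Let $c: H' \to M'$ be a cocycle. For $w \in W$ we have $c(w) = c([1,w]) = 0$, because $1$ and $w$ both act trivially. For $\delta \in \pp$ and $e \in E$ we have $0 = c([e, \delta]) = e \cdot c(\delta)$. So $c(\delta)$ is killed by $E$, and hence by $H'$.
\end{proof}

\section{Lie algebras of type $(A,B)$}

To iterate Proposition \ref{step} we need a class of modules whose endomorphisms can be computed. We obtain one from systems of subspaces.

\subsection{The module $\Hom(A,B)$}
Let $D$ be the associative algebra with basis $e_0, \ldots, e_{10}, x_1, \ldots, x_{10}$, in which the $e_v$ are orthogonal idempotents with sum $1$, and $x_i = e_0 x_i e_i$. It is the path algebra of the ten-subspace quiver. A $D$-module $A$ amounts to spaces $A_v = e_v A$ together with linear maps $x_i: A_i \to A_0$.

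\begin{definition}
A $D$-module $A$ is \emph{good} if every $A_i$ is nonzero, every $x_i: A_i \to A_0$ is injective, and, viewing these maps as inclusions,
\[
A_0 = A_1 \oplus A_2 = A_3 \oplus A_4 = A_5 \oplus A_6.
\]
\end{definition}

An endomorphism of a good module $A$ is the same thing as an operator on $A_0$ that preserves every $A_i$.

Fix good modules $A$ and $B$, and let $M = \Hom(A,B)$. The Lie algebra $D$ acts on $M$ by $d \cdot m = dm - md$. Let $\uu$ denote its image in $\End M$. The space $M$ is the direct sum of the blocks $M_{vw} = \Hom(A_v, B_w)$, and $e_u$ acts on $M_{vw}$ as the scalar $\delta_{uw} - \delta_{uv}$. We call the joint eigenspaces of the $e_u$ \emph{weight spaces}. The zero weight space is $\bigoplus_v M_{vv}$. As $1 \neq -1$ in $k$, the other weight spaces are the individual blocks $M_{vw}$ with $v \neq w$.

\begin{lemma}\label{basic}
The Lie algebra $\uu$ is complete and is not perfect. Every cocycle $D \to M$ takes values in $\uu M + M^{\uu}$.
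\end{lemma}

\begin{proof}
As a Lie algebra, $D$ is the direct product of $k1$ and the ten subalgebras $ke_i + kx_i$, in which $[x_i, e_i] = x_i$. The nonabelian two-dimensional Lie algebra is complete, and so is a direct product of complete algebras. Any nonzero ideal in the product of these ten subalgebras contains some $x_i$, and each $x_i$ acts nontrivially on $M_{00}$. Hence $\uu$ is isomorphic to this product, which proves the first claim.

Let $c$ be a cocycle. Since $x_i$ is a commutator, $c(x_i) \in \uu M$. The components of $c(e_v)$ of nonzero weight also lie in $\uu M$. Let $m$ be its component of weight zero. Write $[e_v, x_i] = \alpha x_i$ with $\alpha \in k$. The cocycle identity reads
\[
x_i \cdot c(e_v) = (e_v - \alpha) \cdot c(x_i).
\]
Take the component of each side that has the same weight as $x_i$. On the left this is $x_i \cdot m$, and on the right it is zero. This holds for all $i$, so $m \in M^{\uu}$.
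\end{proof}

There are two evident families of $\uu$-endomorphisms of $M$, namely
\[
E(A,B) = \End_D B \otimes (\End_D A)^{\op} \qquad \text{and} \qquad N = \Hom(M/\uu M,\, M^{\uu}),
\]
where $b \otimes a$ acts by $m \mapsto bma$. The three decompositions in the definition of a good module ensure that there are no others.

\begin{lemma}\label{ends}
The algebra $E(A,B)$ acts faithfully on $M$, and $\End_{\uu} M = E(A,B) \oplus N$.
\end{lemma}

\begin{proof}
Write $V = \Hom(A_0, B_0) = B_0 \otimes A_0^*$. For $i, j \geq 1$, let $\iota_j: M_{0j} \to V$ be the injection induced by $B_j \subseteq B_0$, and let $r_i: V \to M_{i0}$ be restriction to $A_i$. For each of the pairs $\{1,2\}$, $\{3,4\}$, $\{5,6\}$, the space $V$ is the direct sum of the images of the two maps $\iota_j$, and the two maps $r_i$ have zero common kernel. In particular $E(A,B)$ acts faithfully on $M_{01} \oplus M_{02} \subseteq \uu M$, and so $E(A,B) \cap N = 0$.

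Let $\varphi \in \End_{\uu} M$. It preserves every $M_{vw}$ with $v \neq w$. If $i \neq j$ and $m \in M_{0j}$, then $x_j \cdot (x_i \cdot m) = -r_i \iota_j m$. Therefore
\begin{equation}\label{cross}
\varphi\, r_i \iota_j = r_i \iota_j\, \varphi \qquad (i \neq j).
\end{equation}
Define $\psi \in \End V$ by requiring that $\psi \iota_j = \iota_j \varphi$ for $j = 1, 2$. By \eqref{cross}, $r_i \psi = \varphi r_i$ for all $i \geq 3$. Given any $j$, choose one of the pairs $\{3,4\}$, $\{5,6\}$ that avoids $j$. For both $i$ in this pair we have $r_i(\psi \iota_j - \iota_j \varphi) = 0$, and hence $\psi \iota_j = \iota_j \varphi$. Using this for $j = 3, 4$, we see from \eqref{cross} that $r_i \psi = \varphi r_i$ holds for $i = 1, 2$ as well.

Thus $\psi$ preserves the image $B_j \otimes A_0^*$ of every $\iota_j$, and the kernel $B_0 \otimes A_i^{\perp}$ of every $r_i$. This means that
\[
\psi \in \big(\End_D B \otimes \End A_0^*\big) \cap \big(\End B_0 \otimes (\End_D A)^{\op}\big) = E(A,B).
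\]
After subtracting the corresponding operator on $M$, we may assume that $\varphi$ kills every $M_{0j}$ and every $M_{i0}$. It then kills $M_{ij} = x_i \cdot M_{0j}$ for $i \neq j$, so it kills every nonzero weight space. Equivalently, $\varphi(e_v \cdot M) = 0$ for all $v$. Since $x_i = [x_i, e_i]$ and $\varphi$ commutes with $\uu$, also $\varphi(x_i \cdot M) = 0$. Hence $\varphi(\uu M) = 0$. Then $\varphi(M) \subseteq M^{\uu}$, and so $\varphi \in N$.
\end{proof}

The two spaces appearing in $N$ are easy to identify. The pairing $(m,g) \mapsto \tr(mg)$ identifies $M^*$ with $\Hom(B,A)$, and the annihilator of $\uu M$ consists of the $D$-linear maps. Thus
\begin{equation}\label{topsoc}
M/\uu M = \Hom_D(B,A)^*, \qquad M^{\uu} = \Hom_D(A,B),
\end{equation}
as modules over $E(A,B)$. It also follows that $M^{\uu} \subseteq \uu M$ whenever all composites of $D$-linear maps $B \to A \to B$ are zero.

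\subsection{How the type changes along the tower}

\begin{definition}
Let $A$ and $B$ be good. A Lie algebra has \emph{type $(A,B)$} if it is isomorphic to $M \rtimes H$ for an admissible pair with $M = \Hom(A,B)$ and $\rho(H) = \uu$.
\end{definition}

\begin{example}\label{start}
Every type is realized by a solvable algebra. Let $V$ be the left regular $D$-module, and let $H = V \rtimes D$ act on $M$ through $D$. The kernel of the action contains $V$ and $1 \in D$. If $v + d$ centralizes $1$ then $v = 0$, and if it also centralizes $V$ then $d = 0$. So (A1) holds. A cocycle vanishes on $V$, since $c(v) = c([1,v]) = 0$. Now Lemma \ref{basic} gives (A2) and (A3). We denote the resulting algebra $M \rtimes H$ by $L(A,B)$.
\end{example}

The rule \eqref{rule} produces modules over $(\End_D A)^{\op}$. To apply it again, we need these to be $D$-modules.

\begin{definition}\label{regular}
A pair of good modules $(A,B)$ is \emph{regular} if $\End_D B = k$, all composites of $D$-linear maps $B \to A \to B$ are zero, and we are given a decomposition
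\[
(\End_D A)^{\op} = D \oplus R
\]
into a subalgebra identified with $D$ and an ideal $R$, such that $R = [D,R]$ and $R$ annihilates both $\Hom_D(A,B)$ and $\Hom_D(B,A)$. The \emph{successor} of a regular pair is the pair of $D$-modules
\[
A' = \Hom_D(B,A)^*, \qquad B' = \Hom_D(A,B).
\]
\end{definition}

\begin{theorem}\label{transition}
Suppose that $(A,B)$ is regular and that the modules in its successor $(A',B')$ are good. If $L$ has type $(A,B)$, then $\Der L$ has type $(A',B')$, and
\[
\dim \Der L - \dim A' \dim B' > \dim L - \dim A \dim B.
\]
\end{theorem}

\begin{proof}
Write $L = M \rtimes H$. We have $M^H \subseteq HM$, so $M' = N = \Hom(A',B')$ by \eqref{topsoc}. By Lemma \ref{ends} we may apply Proposition \ref{step} with $E = E(A,B) = D \oplus R$. It gives $\Der L \cong M' \rtimes H'$, the stated inequality, and (A1).

The subspaces $W$, $\pp$ and $R$ of $H'$ act trivially on $M'$, while $D$ acts in the usual way on $\Hom(A',B')$. Hence $H'$ has the required image, and (A2) holds by Lemma \ref{basic}.

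Finally, let $c: H' \to M'$ be a cocycle. It maps $W$ and $\pp$ into $(M')^{\flat}$ by Proposition \ref{step}. It maps $D$ into $(M')^{\flat}$ by Lemma \ref{basic}, and it maps $R = [D,R]$ into $H'M'$. This proves (A3).
\end{proof}

\section{Constructing a pair $(A,B)$ that is its own successor}

The remaining problem is one of linear algebra. It looks circular, since $A$ and $B$ must each be recovered from the maps between them. We avoid the circle by building $A$ so that it performs prescribed operations on a whole category of modules, and choosing $B$ from that category afterwards.

\subsection{Encoding operators by subspaces}
An \emph{$m$-tuple} is a vector space $V$ with operators $a_1, \ldots, a_m$. A morphism of $m$-tuples is a linear map intertwining the corresponding operators. We convert tuples into $D$-modules by the standard device of taking graphs; compare Brenner \cite{Brenner}.

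Given an $m$-tuple $V$, let $T = \diag(a_1, \ldots, a_m)$ act on $V^m$. Define a $D$-module $\Sigma V$ by $(\Sigma V)_0 = V^m \oplus V^m$ and $(\Sigma V)_i = V^m$ for $i \geq 1$, where $x_1, \ldots, x_{10}$ send $v$ respectively to
\[
(v,0),\ (0,v),\ (v,0),\ (0,v),\ (v,0),\ (0,v),\ (v,v),\ (v,J_+v),\ (v,J_-v),\ (v,Tv).
\]
It is important that the same algebra $D$ serves for every $m$.

\begin{lemma}\label{sigma}
The functor $\Sigma$ is exact and fully faithful, and $\Sigma V$ is good whenever $V \neq 0$. There are no nonzero $D$-linear maps from $\Sigma V$ to a projective $D$-module.
\end{lemma}

\begin{proof}
Exactness and goodness are clear. A $D$-linear map $\Sigma V \to \Sigma V'$ is determined by its component at $0$. Subspaces $1$, $2$ and $7$ force this component to have the form $\varphi \oplus \varphi$. Subspaces $8$ and $9$ force $\varphi = \diag(\psi, \ldots, \psi)$, and subspace $10$ says that $\psi$ is a morphism of tuples.

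In an indecomposable projective $De_v$, all the maps $x_i$ are injective, and at most one of the spaces numbered $1, \ldots, 10$ is nonzero. A $D$-linear map $\Sigma V \to De_v$ therefore kills two complementary subspaces of $(\Sigma V)_0$. It is then zero at $0$, and hence everywhere.
\end{proof}

\subsection{Realizing two functors by a single tuple}
Let $K$ be an associative algebra with basis $b_1, \ldots, b_q$, and put $m = q + 5$. We regard a $K$-module as an $m$-tuple whose first $q$ operators are $b_1, \ldots, b_q$ and whose last five are zero. In this way $\Sigma$ restricts to an exact, fully faithful functor from $K$-modules to $D$-modules.

\begin{proposition}\label{program}
Let $F$ and $G$ be functors from $K$-modules to $D$-modules, with $F$ left exact and $G$ right exact. Suppose that the only natural transformation $F \to G$ is zero. Then there is a nonzero $m$-tuple $\Pi$, whose last operator is nilpotent, with the following property. For every $K$-module $C$ with $\End_K C = k$, the pair $(\Sigma \Pi, \Sigma C)$ is regular, and its successor is isomorphic to $(G(C), F(C))$.
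\end{proposition}

\begin{proof}
By the Eilenberg--Watts theorem \cite{Watts}, the right exact functor $G$ is isomorphic to $G(K) \otimes_K -$. The same theorem applies to the right exact functor $X \mapsto F(X^*)^*$ on right $K$-modules. Dualizing, we obtain $(K,D)$-bimodules $P = F(K^*)^*$ and $I = G(K)^*$, together with natural $D$-linear isomorphisms
\[
F(C) \cong \Hom_K(P, C), \qquad G(C) \cong \Hom_K(C, I)^*.
\]
We will join $P$ and $I$ into one tuple that has $P$ as a quotient and $I$ as a subobject.

Let $Q$ be the right $D$-module $D \oplus P \oplus I$, and let $g_1, \ldots, g_n$ be a basis of $\End_D Q$. Note that $n \geq 2$. Put
\[
\Pi = P \oplus I \oplus Q^n,
\]
with the following operators, each extended by zero to the remaining summands:
\begin{enumerate}
\item[(a)] $b_1, \ldots, b_q$, acting on $P \oplus I$;
\item[(b)] $J_+$, $J_-$ and $\diag(g_1, \ldots, g_n)$, acting on $Q^n$;
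\item[(c)] a $D$-linear injection $y: P \to Q^n$, and a $D$-linear surjection $z: Q^n \to I$.
\end{enumerate}
The last operator $z$ has square zero. All of the operators commute with the right action of $D$, so $D$ is a subalgebra of the opposite endomorphism algebra of the tuple $\Pi$. Let $R = \Hom_K(P,I)$. Its elements, extended by zero, are also endomorphisms of $\Pi$.

We claim that every endomorphism $\varphi$ of $\Pi$ lies in $D \oplus R$. The identity of $K$ acts as the projection onto $P \oplus I$, so $\varphi$ preserves $P \oplus I$ and $Q^n$. By (b), it acts on $Q^n$ as $\diag(\psi, \ldots, \psi)$, where $\psi$ commutes with $\End_D Q$. In particular $\psi$ preserves the summand $D$ of $Q$. Let $d = \psi(1)$. Each $v \in Q$ equals $g(1)$ for some $g \in \End_D Q$, and so
\[
\psi(v) = g(\psi(1)) = g(d) = vd.
\]
Subtracting the action of $d$, we may assume that $\varphi(Q^n) = 0$. Then $y \varphi = \varphi y = 0$, which gives $\varphi(\Pi) \subseteq I$. Next $\varphi z = z \varphi = 0$, which gives $\varphi(I) = 0$. By (a), $\varphi \in R$. This proves the claim, and $R$ is clearly an ideal of $D \oplus R$.

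Now let $C$ be a $K$-module. The images of the last five operators of $\Pi$ span $I \oplus Q^n$, and their common kernel is $I$. These operators are zero on $C$. So the morphisms of tuples $\Pi \to C$ are exactly the $K$-linear maps $P \to C$, extended by zero, and the morphisms $C \to \Pi$ are exactly the $K$-linear maps $C \to I$. By Lemma \ref{sigma},
\[
\Hom_D(\Sigma \Pi, \Sigma C) \cong F(C), \qquad \Hom_D(\Sigma C, \Sigma \Pi)^* \cong G(C)
\]
as $D$-modules. The same description shows that $R$ annihilates both spaces of morphisms, and that all composites $C \to \Pi \to C$ are zero.

It remains to prove that $R = [D,R]$. Let $\tau$ be a linear functional on $R$ that vanishes on $[D,R]$. For each $K$-module $C$, define
\[
\eta_C: \Hom_K(P,C) \to \Hom_K(C,I)^*, \qquad \eta_C(f)(g) = \tau(gf).
\]
This is natural in $C$, and it is $D$-linear because $\tau$ vanishes on $[D,R]$. By hypothesis $\eta = 0$. Taking $C = P$ and $f$ the identity, we conclude that $\tau = 0$.
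\end{proof}

\subsection{The fixed point}
Let $K_0$ be the algebra defined like $D$, but with twelve subspaces in place of ten. For a $K_0$-module $C$, let $G_0(C)$ be the $D$-module obtained by forgetting $C_{11}$ and $C_{12}$. The functor $G_0$ is exact. It sends $K_0 e_v$ to $De_v$ for $v \leq 10$ and to $De_0$ for $v = 11, 12$, so it preserves projectives.

The two extra subspaces let us describe a module by one that has only scalar endomorphisms.

\begin{lemma}\label{describe}
For every nonzero $m$-tuple $V$ there is a $K_0$-module $C$ with $G_0(C) = \Sigma V$ and $\End_{K_0} C = k$.
\end{lemma}

\begin{proof}
Choose a basis of $V^m$, and add to $\Sigma V$ the graphs of the two operators that shift this basis forward and backward. As in Lemma \ref{sigma}, an endomorphism is given by an operator $\varphi$ on $V^m$. It must now commute with these two operators, so it is a scalar.
\end{proof}

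\begin{theorem}\label{main}
There are good $D$-modules $A$ and $B$ such that every term in the derivation tower of the solvable Lie algebra $L = L(A,B)$ has type $(A,B)$. For all $n$ we have $\dim \Der^{n+1} L > \dim \Der^n L$.
\end{theorem}

\begin{proof}
Take $K = K_0$, $F = \Sigma$ and $G = G_0$. A natural transformation $F \to G$ vanishes on free $K$-modules, by Lemma \ref{sigma}. Every module is a quotient of a free one and $F$ preserves surjections, so the transformation is zero.

Let $\Pi$ be given by Proposition \ref{program}, and put $A = \Sigma \Pi$. By Lemma \ref{describe} there is a $K$-module $C$ with $G(C) = A$ and $\End_K C = k$. Put $B = \Sigma C$. Then $(A,B)$ is regular, and its successor is isomorphic to
\[
(G(C), F(C)) = (A,B).
\]
Both assertions now follow from Example \ref{start} and Theorem \ref{transition}, by induction on $n$.
\end{proof}

The center of each $\Der^n L$ is $\Hom_D(A,B) \cong B$. So the dimension of the center stays constant while the tower grows.

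\section{Constructing towers that stop when an equation has a solution}

In this section $k = \mathbb{Q}$. Since $\Der$ commutes with extension of scalars, the towers we construct behave in the same way over $\mathbb{R}$ or $\mathbb{C}$.

\subsection{Stopping a tower}
A common direct summand of $A$ and $B$ gives a trivial direct summand of $\Hom(A,B)$. We first show how this can be used to destroy the center.

\begin{lemma}\label{stop}
Let $A$, $B$ and $S$ be good $D$-modules. Suppose that $\End_D S = k$, that there are no nonzero $D$-linear maps in either direction between $S$ and $A \oplus B$, and that all composites of $D$-linear maps $B \to A \to B$ are zero. If $L$ has type $(A \oplus S^a, B \oplus S^a)$ with $a \geq 1$, then $\Der^2 L$ has zero center.
\end{lemma}

\begin{proof}
Write $L = M \rtimes H$, and let $E_0 = E(A \oplus S^a, B \oplus S^a)$. Since $\End S = k \oplus \mathfrak{sl}(S)$, we have
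\[
\Hom(S^a, S^a) = M_0 \oplus \big(\End(k^a) \otimes \mathfrak{sl}(S)\big), \qquad \text{where } M_0 = \End_D(S^a) \neq 0.
\]
Let $M_1$ be the sum of the second summand and the blocks $\Hom(A,B)$, $\Hom(A,S^a)$ and $\Hom(S^a,B)$. Then $M = M_0 \oplus M_1$, and both summands are preserved by $H$ and by $E_0$. The action of $H$ on $M_0$ is trivial, and $M_1^H = \Hom_D(A,B) \subseteq HM$ by the remark following \eqref{topsoc}. Hence $M^{\flat} = M_0 \oplus HM$.

Let $N_0$ be the space of operators on $M$ that kill $M_1$ and take values in $M^H$. Then $N = N_0 \oplus M'$, and $E = E_0 \oplus N_0$ is closed under composition. By Lemma \ref{ends}, $E$ is a complement to $M'$ in $\End_H M$. Proposition \ref{step} gives $\Der L \cong M' \rtimes H'$, where $H'$ has zero center.

By Lemma \ref{dies}, it suffices to show that $H'M' = M'$. The space $M'$ is spanned by the rank-one maps $v \mapsto \xi(v) m$, where $\xi \in (M/M^{\flat})^*$ and $m \in M^H$. Given such a map, choose a nonzero $m_0 \in M_0$ and some $\nu \in N_0$ with $\nu(m_0) = m$. Let $\varphi \in M'$ be the map $v \mapsto \xi(v) m_0$. Then $\varphi \nu = 0$, so $[\nu, \varphi] = \nu \varphi$ is the given map.
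\end{proof}

\subsection{Searching for a solution}
Fix a recursively enumerable set $\Omega \subseteq \mathbb{N}$. By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}, there is a polynomial $p \in \mathbb{Z}[t_0, \ldots, t_d]$ such that a natural number $\lambda$ lies in $\Omega$ if and only if $p(\lambda, \mu) = 0$ for some $\mu \in \mathbb{N}^d$. Every polynomial is the determinant of a matrix of affine linear forms (Valiant \cite{Valiant}). So we may write
\[
p = \det(\Gamma + t_0 \Gamma_0 + \cdots + t_d \Gamma_d)
\]
with rational $\ell \times \ell$ matrices $\Gamma, \Gamma_0, \ldots, \Gamma_d$.

A \emph{register} consists of two spaces $U, U'$ and linear maps $\iota, s, w, \tau_0, \ldots, \tau_d$ from $U$ to $U'$. Its \emph{test map} is
\[
\Theta = \Gamma \otimes \iota + \sum_{i=0}^d \Gamma_i \otimes \tau_i \ : \ k^{\ell} \otimes U \to k^{\ell} \otimes U'.
\]
Let $\epsilon_0, \ldots, \epsilon_d$ be the standard basis of $k^{d+1}$, with matrix units $\epsilon_{ab}$. To \emph{update} a register, we tensor both of its spaces with $k^{d+1}$ and replace its maps as follows:
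\begin{gather*}
\iota \mapsto \iota \otimes 1, \qquad \tau_0 \mapsto \tau_0 \otimes 1, \qquad \tau_i \mapsto \tau_i \otimes 1 + \iota \otimes \epsilon_{ii} \quad (1 \leq i \leq d), \\
s \mapsto s \otimes 1 + w \otimes \sum_{a<d} \epsilon_{a+1,a}, \qquad w \mapsto w \otimes \epsilon_{0d}.
\end{gather*}
The \emph{initial register with input $\lambda$} has $U = U' = k$, $\iota = w = 1$, $\tau_0 = \lambda$, and all other maps zero.

\begin{lemma}\label{register}
Update the initial register with input $\lambda$ a total of $n$ times. The resulting register has only scalar endomorphisms. Its test map is a square matrix, which is singular if and only if $p(\lambda, \mu) = 0$ for some $\mu \in \mathbb{N}^d$ with $\mu_1 + \cdots + \mu_d \leq n$.
\end{lemma}

\begin{proof}
At every stage $U = U'$ and $\iota$ is the identity. By induction, $U$ has a basis $v_1, \ldots, v_r$ such that $sv_j = v_{j+1}$ and $wv_j = 0$ for $j < r$, while $sv_r = 0$ and $wv_r = v_1$. For the inductive step, order the vectors $v_j \otimes \epsilon_a$ first by $a$ and then by $j$. The products $s^a w s^b$ give all the matrix units on $U$, so every endomorphism is a scalar.

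In the same basis the $\tau_i$ are diagonal. An update leaves each joint eigenvalue in place on $U \otimes \epsilon_0$, and adds $1$ to its $i$th coordinate on $U \otimes \epsilon_i$ for $i \geq 1$. So the joint eigenvalues after $n$ updates are the points $(\lambda, \mu)$ with $\mu \in \mathbb{N}^d$ and $\sum \mu_i \leq n$. The determinant of $\Theta$ is the product of the values of $p$ at these points, taken with multiplicity.
\end{proof}

\begin{theorem}\label{re}
For every recursively enumerable $\Omega \subseteq \mathbb{N}$ there are solvable Lie algebras $L(\lambda)$, $\lambda \in \mathbb{N}$, on a common rational vector space and with structure constants that are affine functions of $\lambda$, such that:
\begin{enumerate}
\item[1.] If $\lambda \notin \Omega$, then $\dim \Der^n L(\lambda)$ is strictly increasing in $n$.
\item[2.] If $\lambda \in \Omega$, then $\Der^n L(\lambda)$ is complete for some $n$.
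\end{enumerate}
\end{theorem}

\begin{proof}
Consider the structures consisting of a $K_0$-module $X$, two registers $(U_1, U_1')$ and $(U_2, U_2')$, and two linear maps $\gamma_j: X_0 \to U_j'$. These are the representations of a finite quiver without oriented cycles. Let $K$ be its path algebra, with the paths as basis.

Let $\Phi$ be the exact functor on $K$-modules that leaves $X$ unchanged, updates both registers, and replaces $\gamma_j$ by $v \mapsto \gamma_j(v) \otimes \epsilon_0$. Let $S$ be the image under $\Sigma$ of the one-dimensional $m$-tuple with operators $0, \ldots, 0, 1$. By Lemma \ref{sigma}, $\End_D S = k$, and there are no nonzero $D$-linear maps in either direction between $S$ and $\Sigma V$ if the last operator of $V$ is nilpotent. This applies in particular when $V$ is a $K$-module.

For a $K$-module $C$ with $K_0$-part $X$ and test maps $\Theta_1, \Theta_2$, define
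\[
F(C) = \Sigma \Phi C \oplus (\ker \Theta_1 \otimes S), \qquad G(C) = G_0(X) \oplus (\coker \Theta_2 \otimes S).
\]
Then $F$ is left exact and $G$ is right exact.

Let $\eta: F \to G$ be a natural transformation. If $C$ is free, then $G(C)$ is the sum of a projective $D$-module and copies of $S$, so $\eta$ vanishes on $\Sigma \Phi C$. Since $\Sigma \Phi$ preserves surjections, the same holds for every $C$. Next, the first register of any $C$ forms a submodule $C^{\circ}$, since no arrow leaves it. This submodule has the same $\ker \Theta_1$ as $C$, and $G(C^{\circ}) = 0$. By naturality, $\eta$ vanishes on the second summand of $F(C)$ too. (This is the reason for having two registers.) Thus Proposition \ref{program} applies. Let $\Pi$ be the tuple it provides, and put $A = \Sigma \Pi$.

By Lemma \ref{describe}, choose a $K_0$-module $X$ with $G_0(X) = A$ and $\End_{K_0} X = k$. Let $C^{(0)}$ consist of $X$, two initial registers with input $\lambda$, and fixed nonzero maps $\gamma_1, \gamma_2$. Put
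\[
C^{(n)} = \Phi^n C^{(0)}, \qquad L(\lambda) = L(A, \Sigma C^{(0)}).
\]
The module $A$ does not depend on $\lambda$, and the action of $D$ on $\Sigma C^{(0)}$ is affine in $\lambda$. Hence so are the structure constants of $L(\lambda)$.

By Lemma \ref{register}, an endomorphism of $C^{(n)}$ is a scalar on each of its three parts. The scalars agree, because $\gamma_1$ and $\gamma_2$ remain nonzero. So the pair $(A, \Sigma C^{(n)})$ is regular, with successor
\[
\big(A \oplus S^{a_n},\ \Sigma C^{(n+1)} \oplus S^{a_n}\big),
\]
where $a_n$ is the nullity of the test map after $n$ updates. Both of these modules are good.

(1.) If $\lambda \notin \Omega$, then every $a_n$ is zero. By Theorem \ref{transition}, $\Der^n L(\lambda)$ has type $(A, \Sigma C^{(n)})$ for all $n$. As $\dim C^{(n+1)} \geq \dim C^{(n)}$, the inequality in that theorem shows that the dimensions strictly increase.

(2.) If $\lambda \in \Omega$, let $n$ be least such that $a_n \geq 1$. Then $\Der^{n+1} L(\lambda)$ has the type displayed above, and Lemma \ref{stop} applies to it. So $\Der^{n+3} L(\lambda)$ has zero center, and the tower reaches a complete algebra by Schenkman's theorem.
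\end{proof}

Taking $\Omega$ to be nonrecursive, we obtain the answer to Question 2.

\begin{corollary}
There is an integer $r$ such that no algorithm decides, given the structure constants of an $r$-dimensional solvable Lie algebra over $\mathbb{Q}$, whether its derivation tower is bounded. The same is true of deciding whether the tower reaches a complete algebra.
\end{corollary}

In particular, among the algebras whose towers do reach a complete algebra, the number of steps required is not bounded by any function of the dimension. A bound in dimension $r$ would allow us to decide membership in $\Omega$.

\section{Related Problems}

The algebras constructed here are very large, and we have made no attempt to economize.

\begin{enumerate}
\item[3.] What is the least dimension of a complex Lie algebra with an unbounded derivation tower?
\end{enumerate}

In case (1.) of Theorem \ref{re}, the dimension of each register is multiplied by $d+1$ at every step, so the growth of a tower can be at least exponential. In the other direction, the inequality $\dim \Der L \leq (\dim L)^2$ gives a doubly exponential upper bound.

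\begin{enumerate}
\item[4.] Can a derivation tower grow doubly exponentially?
\end{enumerate}

Our arguments depend on the weight spaces of the elements $e_v$. This is why characteristic $2$ is excluded, and it is also why none of our algebras is nilpotent. T\^og\^o's problem, surveyed in \cite{AC}, concerns nilpotent algebras whose first two derivation algebras are again nilpotent. The method of this paper does not address its infinite version.

\begin{enumerate}
\item[5.] Is there a complex Lie algebra of dimension greater than $1$ whose derivation tower consists entirely of nilpotent algebras?
\end{enumerate}

\end{document}
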